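\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\HD}{\operatorname{HD}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\om}{\omega}
\newcommand{\sg}{\sigma}
\newcommand{\tm}{\tilde\mu}
\newcommand{\LL}{\mathcal L}
\newcommand{\HH}{\mathcal H}

\begin{document}

\title[A short proof of the multifractal formalism]{A short proof of the multifractal formalism for conformal graph directed Markov systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Roy and Urba\'nski determined the multifractal spectrum, defined with balls, of the conformal measure of a H\"older family of weights on a cofinitely regular conformal graph directed Markov system. We give a short proof of their theorem. Both dimension bounds come from one inclusion between balls and cylinders, and the shape of the spectrum comes from differentiating one identity twice. Entropy, the variational principle and the dimension formula for invariant measures are not used.
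\end{abstract}

\maketitle

\section{Introduction}

The multifractal formalism predicts that the dimensions of the sets on which a measure has a prescribed scaling exponent are given by a Legendre transform. It was proposed in physics (see~\cite{HJK}). For finite conformal constructions it was proved, under various separation conditions, in~\cite{CM}, \cite{PW} and~\cite{Pat}, among others. Accounts of the strongly separated self-similar case can be found in~\cite[Chapter~11]{Fal} and~\cite{Rut}.

The exponent in question is the local dimension
\[
d_\mu(x)=\lim_{r\to0}\frac{\log\mu(B(x,r))}{\log r}
\]
of a measure $\mu$ at a point $x$. For a Gibbs measure on a limit set $J$, the expected answer involves a function $T$ defined by a pressure equation: the points with $d_\mu(x)=-T'(q)$ should form a set of Hausdorff dimension $T(q)-qT'(q)$.

For infinite systems, results of this kind with cylinders in place of balls appear in~\cite{HMU}, \cite{MU} and~\cite{JK}. Balls are harder, because a ball may meet infinitely many cylinders of one generation. Roy and Urba\'nski~\cite[Theorem~4.7]{RU} treated balls, for all $q\in\R$, on the set $J_r\subset J$ of points having a code whose orbit does not converge to the boundary of the phase space. (Statement numbers refer to the 2008 arXiv version of~\cite{RU}.) We know of no later proof in this generality.

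Our aim is to prove their theorem with fewer tools. In~\cite{RU}, the measures of balls are estimated through conformality, separately at each stage of the argument. The lower bound uses equilibrium states and the theorem that the dimension of an invariant measure is its entropy divided by its Lyapunov exponent. The properties of $T$ use the variational principle, positivity of entropy, derivative formulas for the pressure, and a strict convexity lemma from~\cite{MU}. Two observations replace all of this.

First, a cylinder lies between the preimages of two concentric balls. This is a statement about sets, so it applies to all the auxiliary measures at once, and the local dimension of each is read off from the same ratio of ergodic sums. Secondly, the normalized weights of the preimages of a point add up to $1$ for every $q$. Differentiating this identity gives $T'$, $T''$ and the description of the degenerate case. Besides elementary distortion estimates, we quote only the Ruelle--Perron--Frobenius theorem with its analytic dependence on parameters, Birkhoff's ergodic theorem and the mass distribution principle.

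The individual ideas have precedents, and our contribution is the shorter route through them. The use of auxiliary Gibbs measures is classical~\cite{CM,PW}, as is the comparison of balls with cylinders under strong separation~\cite{Fal,Rut}. The set $J_r$, and the idea of working at returns to the interior with negligible gaps between them, are due to Roy and Urba\'nski. The differential calculus of normalized potentials is developed in~\cite{GKLM}.

Section~\ref{sec:prel} fixes the class of systems. Section~\ref{sec:temp} deals with the temperature function $T$. Section~\ref{sec:Jr} contains the geometric argument and ends with the main result, Theorem~\ref{main}. Section~\ref{sec:J} deduces the corresponding statements on the whole limit set.

\section{Preliminaries on conformal systems}\label{sec:prel}

We use the framework of~\cite{MU}. Let $(V,E,i,t)$ be a directed multigraph with finitely many vertices and a countable set $E$ of at least two edges. Let $A:E\times E\to\{0,1\}$ be a matrix such that $A_{ee'}=1$ implies $t(e)=i(e')$. A word is admissible if $A_{ee'}=1$ for all consecutive letters $e,e'$ in it. We write $E_A^\infty$ for the space of infinite admissible words, $\sg$ for the shift, $\om|_n$ for the first $n$ letters of $\om$, and $[w]$ for the cylinder of a finite admissible word $w$. We assume that $A$ is \emph{finitely primitive}: there is a finite set $\Omega$ of words of a common length $k$ such that, for any $e,e'\in E$, the word $ewe'$ is admissible for some $w\in\Omega$.

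Let $X\subset\R^d$ be the disjoint union of non-empty compact sets $X_v$, $v\in V$. Let $\varphi_e:X_{t(e)}\to X_{i(e)}$, $e\in E$, be injections with a common Lipschitz constant $s<1$. For an admissible $w=w_1\cdots w_n$ put $\varphi_w=\varphi_{w_1}\circ\dots\circ\varphi_{w_n}$ and $t(w)=t(w_n)$. The continuous coding map $\pi$ and the limit set $J$ are defined by
\[
\{\pi(\om)\}=\bigcap_{n\ge1}\varphi_{\om|_n}(X_{t(\om_n)}),\qquad J=\pi(E_A^\infty).
\]

A conformal graph directed Markov system (CGDMS) has the following properties.
\begin{itemize}
\item[(i)] Each $X_v$ is connected and is the closure of its interior.
\item[(ii)] The sets $\varphi_e(\Int X_{t(e)})$, $e\in E$, are pairwise disjoint.
\item[(iii)] There are open connected sets $W_v\supset X_v$ such that each $\varphi_e$ extends to a $C^1$ conformal diffeomorphism of $W_{t(e)}$ into $W_{i(e)}$.
\item[(iv)] There are $K\ge1$ and $L,\gamma>0$ such that, for all admissible $w$ and all $y,z\in W_{t(w)}$,
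\[
\bigl|\log|\varphi_w'(y)|-\log|\varphi_w'(z)|\bigr|\le\min\{\log K,\ L|y-z|^\gamma\}.
\]
\end{itemize}
In~\cite[Section~4.2]{MU}, property (iv) is derived from a H\"older condition on the generators. The cone condition imposed there will not be needed.

All balls are open. By (iv) and the mean value inequality, there is $D>0$ such that for all admissible $w$ and all $y\in X_{t(w)}$,
\begin{align}
\varphi_w(X_{t(w)})&\subset B\bigl(\varphi_w(y),D|\varphi_w'(y)|\bigr),\label{outer}\\
\varphi_w(B(y,R))&\supset B\bigl(\varphi_w(y),K^{-1}R|\varphi_w'(y)|\bigr)
\quad\text{if }B(y,R)\subset X_{t(w)}.\label{inner}
\end{align}
For~\eqref{outer}, join points of $X_v$ by paths of bounded length in $W_v$. For~\eqref{inner}, apply the inequality to $\varphi_w^{-1}$. Both inclusions are recorded in~\cite[Section~4.2]{MU}.

We make two more standing assumptions. The first is the \emph{strong open set condition} (SOSC), $J\cap\Int X\ne\emptyset$. The second is \emph{cofinite regularity}. For infinite $E$ we take it in the following standard form (see~\cite[Theorem~4.3.4]{MU}): there is $\theta\ge0$ such that
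\begin{equation}\label{theta}
\sum_{e\in E}\|\varphi_e'\|^b<\infty\iff b>\theta,
\end{equation}
where $\|\varphi_e'\|=\sup_{X_{t(e)}}|\varphi_e'|$. Finite systems are always cofinitely regular, and for them we put $\theta=-\infty$, so that~\eqref{theta} remains true. Since a logarithm can be absorbed by lowering $b$ slightly,
\begin{equation}\label{logs}
\sum_{e\in E}\|\varphi_e'\|^b\bigl(1+\bigl|\log\|\varphi_e'\|\bigr|\bigr)^2<\infty\qquad\text{for all }b>\theta.
\end{equation}

\section{Weights, Pressure and Temperature}\label{sec:temp}

Call a function $g$ on $E_A^\infty$ H\"older of order $\kappa>0$ if its oscillation on cylinders of length $n\ge1$ is $O(e^{-\kappa n})$. Write $S_ng=\sum_{j<n}g\circ\sg^j$. We say that $g$ is cohomologous to a constant $c$ if $g=c+h-h\circ\sg$ with $h$ bounded and continuous.

The weights considered in~\cite{RU} are the families $F=\{\psi_e+u\log|\varphi_e'|\}_{e\in E}$, where $u>\theta$ and $\{\psi_e:X_{t(e)}\to\R\}_{e\in E}$ is a bounded H\"older family. All we need from the latter assumption is that $\psi(\om)=\psi_{\om_1}(\pi(\sg\om))$ is bounded and H\"older. Put
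\[
\zeta(\om)=\log|\varphi_{\om_1}'(\pi(\sg\om))|,\qquad f=\psi+u\zeta .
\]
Then $\zeta\le\log s<0$, and $\zeta$ is H\"older by (iv). Fix a common order for $\psi$ and $\zeta$, and let $\HH$ be the Banach space of bounded H\"older functions of that order. On the half-plane $U=\{(q,t):qu+t>\theta\}$, which is all of $\R^2$ if $E$ is finite, define the pressure and the transfer operator by
\begin{align*}
P(q,t)&=\lim_{n\to\infty}\frac1n\log\sum_{|w|=n}\sup_{[w]}\exp S_n(qf+t\zeta),\\
\LL_{q,t}g(\om)&=\sum_{\sg\tau=\om}e^{qf(\tau)+t\zeta(\tau)}g(\tau).
\end{align*}
As in~\cite{RU}, we add a constant to $\psi$ so that $P(1,0)=0$.

The next theorem is the only result of thermodynamic formalism that we use. It is the Ruelle--Perron--Frobenius theorem for summable H\"older potentials on a finitely primitive shift, and involves no geometry.

\begin{thm}[{\cite[Theorem~2.4.6, Section~2.6, Corollary~2.7.5]{MU}}]\label{RPF}
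For $(q,t)\in U$, the number $P=P(q,t)$ is finite. There are a Borel probability measure $\tilde m=\tilde m_{q,t}$ and a positive function $\rho=\rho_{q,t}\in\HH$, bounded away from zero, such that
\[
\LL_{q,t}^*\tilde m=e^P\tilde m,\qquad \LL_{q,t}\rho=e^P\rho,\qquad\int\rho\,d\tilde m=1 .
\]
The measure $\tm=\rho\tilde m$ is $\sg$-invariant and ergodic, and
\[
\log\tm([\om|_n])=S_n(qf+t\zeta)(\om)-nP+O(1)
\]
uniformly in $\om$ and $n$. The maps $P:U\to\R$ and $\rho:U\to\HH$ are real-analytic.
\end{thm}

The last assertion is the usual perturbation theorem~\cite[Chapter~VII]{Kato}: the operator depends holomorphically on $(q,t)$, the eigenvalue $e^P$ is simple and isolated, and $\rho$ is the image of the constant function $1$ under the spectral projection.

\begin{lem}\label{Texists}
For each $q\in\R$ there is a unique $T(q)>\theta-qu$ with $P(q,T(q))=0$. The temperature function $T$ is real-analytic, and $T(1)=0$.
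\end{lem}

\begin{proof}
Since $\zeta\le\log s$, we have $\partial P/\partial t\le\log s<0$ on $U$. Hence $P(q,t)\to-\infty$ as $t\to\infty$, and for finite $E$ also $P(q,t)\to\infty$ as $t\to-\infty$. If $E$ is infinite, put $b=qu+t>\theta$. Joining arbitrary letters by words of $\Omega$ and using (iv), we get
\[
P(q,t)\ge\frac1{k+1}\log\sum_{e\in E}\|\varphi_e'\|^b-C(|q|+b)
\]
for a constant $C$. By~\eqref{theta} and monotone convergence, this tends to $\infty$ as $b\downarrow\theta$. The intermediate value theorem and the implicit function theorem finish the proof.
\end{proof}

From now on a subscript $q$ stands for $(q,T(q))$, and $\mu_q=\tm_q\circ\pi^{-1}$. The conformal measure of $F$ is $m_F=\tilde m_1\circ\pi^{-1}$, and its invariant version is $\mu_F=\mu_1$. The Gibbs estimate of Theorem~\ref{RPF} becomes
\begin{equation}\label{gibbs}
\log\tm_q([\om|_n])=qS_nf(\om)+T(q)S_n\zeta(\om)+O(1).
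\end{equation}
So $\tm_q$ gives positive mass to every non-empty open set. Also $f,\zeta\in L^2(\tm_q)$, by~\eqref{gibbs} with $n=1$ and~\eqref{logs}. Define
\[
\alpha(q)=\frac{\int f\,d\tm_q}{\int\zeta\,d\tm_q}.
\]

\begin{thm}\label{temp}
For every $q\in\R$ we have $T'(q)=-\alpha(q)<0$ and $T''(q)\ge0$. Moreover, the following are equivalent:
\begin{itemize}
\item[(1)] $T''(q)=0$ for some $q$;
\item[(2)] $f-T(0)\zeta$ is cohomologous to a constant;
\item[(3)] $\tm_1=\tm_0$.
\end{itemize}
When they hold, $T(q)=T(0)(1-q)$ for all $q$.
\end{thm}

\begin{proof}
Put $h_q=\log\rho_q$ and $g_q=qf+T(q)\zeta+h_q-h_q\circ\sg$. The equation $\LL_q\rho_q=\rho_q$ says that
\begin{equation}\label{one}
\sum_{\sg\tau=\om}e^{g_q(\tau)}=1\qquad\text{for all $\om$ and $q$.}
\end{equation}
With dots denoting derivatives in $q$,
\[
\dot g_q=f+T'(q)\zeta+\dot h_q-\dot h_q\circ\sg,\qquad
\ddot g_q=T''(q)\zeta+\ddot h_q-\ddot h_q\circ\sg .
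\]
The functions $h_q,\dot h_q,\ddot h_q$ are continuous and bounded, locally uniformly in $q$. Thus~\eqref{one} can be differentiated twice term by term, the resulting series being dominated by a multiple of~\eqref{logs}. This gives
\[
\sum_{\sg\tau=\om}e^{g_q(\tau)}\dot g_q(\tau)=0,\qquad
\sum_{\sg\tau=\om}e^{g_q(\tau)}\bigl(\ddot g_q(\tau)+\dot g_q(\tau)^2\bigr)=0 .
\]
For $\phi\in L^1(\tm_q)$, the $\tm_q$-integral of $\om\mapsto\sum_{\sg\tau=\om}e^{g_q(\tau)}\phi(\tau)$ equals $\int\LL_q(\rho_q\phi)\,d\tilde m_q=\int\phi\,d\tm_q$. Integrating the two identities and using invariance, we therefore obtain
\begin{equation}\label{derivs}
T'(q)=-\alpha(q),\qquad T''(q)=\frac{\int\dot g_q^{\,2}\,d\tm_q}{-\int\zeta\,d\tm_q}\ge0 .
\end{equation}
By~\eqref{one}, $g_1\le0$. The shift is not injective, since $A$ is primitive and $E$ has at least two letters, so $g_1$ is negative somewhere. Hence $\int f\,d\tm_q=\int g_1\,d\tm_q<0$, and $\alpha(q)>0$.

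Assume (1). By~\eqref{derivs} and continuity, $\dot g_q$ vanishes identically, so $f-\alpha(q)\zeta$ is cohomologous to $0$. Integrating against $\tm_p$ gives $\alpha(p)=\alpha(q)$ for all $p$. As $T(1)=0$, it follows that $T(p)=\alpha(q)(1-p)$ and $\alpha(q)=T(0)$. This proves (2) and the last assertion.

Assume (2), with constant $c$. By~\eqref{gibbs}, $\log\tm_1([w])=\log\tm_0([w])+c|w|+O(1)$. Both measures have mass $1$, so $c=0$ and they are equivalent. Being ergodic, they are equal.

Finally, (3) gives $T'(0)=T'(1)$ by~\eqref{derivs}, and (1) follows from Rolle's theorem.
\end{proof}

\section{Multifractal analysis on the subset $J_r$}\label{sec:Jr}

Put $\delta(\om)=\dist(\pi(\om),\partial X)$. Following~\cite{RU}, let
\[
J_r=\pi\Bigl(\bigl\{\om\in E_A^\infty:\limsup_{n\to\infty}\delta(\sg^n\om)>0\bigr\}\Bigr),\qquad
J_r(\alpha)=\{x\in J_r:d_{\mu_F}(x)=\alpha\}.
\]
Since $\rho_1$ is bounded away from $0$ and $\infty$, the measures $\mu_F$ and $m_F$ have the same local dimensions, and everything below applies to both.

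We write $\underline d_\nu$ and $\overline d_\nu$ for the lower and upper local dimensions of a finite Borel measure $\nu$ on $\R^d$, and $\HD$ for Hausdorff dimension. The mass distribution principle~\cite[Proposition~2.3]{Fal} consists of two statements about a non-empty set $Y$.
\begin{itemize}
\item[(M1)] If $\underline d_\nu\le\Delta$ everywhere on $Y$, then $\HD(Y)\le\Delta$.
\item[(M2)] If $Y$ is Borel, $\nu(Y)>0$ and $\underline d_\nu\ge\Delta$ on $Y$, then $\HD(Y)\ge\Delta$.
\end{itemize}

Given $\om\in E_A^\infty$, we abbreviate
\[
x=\pi(\om),\qquad r_n=e^{S_n\zeta(\om)}=|\varphi_{\om|_n}'(\pi(\sg^n\om))|,\qquad
a_n=\frac{S_nf(\om)}{S_n\zeta(\om)} .
\]
The sequence $r_n$ decreases to $0$, and $a_n$ is bounded. All the geometry we need is in the following lemma.

\begin{lem}\label{sandwich}
For all $\om\in E_A^\infty$ and $n\ge1$,
\[
\pi^{-1}\bigl(B(x,K^{-1}\delta(\sg^n\om)r_n)\bigr)\subset[\om|_n]\subset\pi^{-1}\bigl(B(x,Dr_n)\bigr).
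\]
\end{lem}

\begin{proof}
The second inclusion follows from~\eqref{outer}. Let $\tau$ belong to the set on the left. By~\eqref{inner}, $\pi(\tau)\in\varphi_{\om|_n}(\Int X_{t(\om_n)})$. Suppose that $\tau$ first differs from $\om$ at a place $j\le n$. The generators are injective and map interiors into interiors. Cancelling the first $j-1$ of them, we find that $\pi(\sg^{j-1}\tau)$ lies in the open set $\varphi_{\om_j}(\Int X_{t(\om_j)})$. By (i), it also lies in the closure of $\varphi_{\tau_j}(\Int X_{t(\tau_j)})$. This contradicts (ii).
\end{proof}

Call $n_1<n_2<\cdots$ a sequence of \emph{interior times} for $\om$ if $\inf_j\delta(\sg^{n_j}\om)>0$. Thus $J_r$ consists of the points having a code with a sequence of interior times.

\begin{lem}\label{compare}
Let $\om\in E_A^\infty$ and $p\in\R$.
\begin{itemize}
\item[(a)] $\underline d_{\mu_p}(x)\le\liminf_n\,(pa_n+T(p))$.
\item[(b)] If $(n_j)$ is a sequence of interior times, then $\overline d_{\mu_p}(x)\ge\limsup_j\,(pa_{n_j}+T(p))$.
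\item[(c)] If in addition $a_{n_j}\to a$ and $\log r_{n_{j+1}}/\log r_{n_j}\to1$, then $d_{\mu_p}(x)=pa+T(p)$.
\end{itemize}
\end{lem}

\begin{proof}
By~\eqref{gibbs},
\begin{equation}\label{exponent}
\frac{\log\tm_p([\om|_n])}{\log r_n}=pa_n+T(p)+o(1).
\end{equation}
Lemma~\ref{sandwich} gives $\tm_p([\om|_n])\le\mu_p(B(x,Dr_n))$ for all $n$, whence (a). With $c=K^{-1}\inf_j\delta(\sg^{n_j}\om)$, it also gives $\mu_p(B(x,cr_{n_j}))\le\tm_p([\om|_{n_j}])$, whence (b).

For (c), given a small $r>0$, choose $j$ and $l$ with $cr_{n_{j+1}}<r\le cr_{n_j}$ and $Dr_{n_l}\le r<Dr_{n_{l-1}}$. Then
\[
\tm_p([\om|_{n_l}])\le\mu_p(B(x,r))\le\tm_p([\om|_{n_j}]).
\]
Both $\log r_{n_j}/\log r$ and $\log r_{n_l}/\log r$ tend to $1$ as $r\to0$, so~\eqref{exponent} gives the claim.
\end{proof}

We apply this lemma first to every point of a level set, and then to typical points.

\begin{prop}\label{upper}
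If $x\in J_r(\alpha)$, then $\underline d_{\mu_q}(x)\le q\alpha+T(q)$ for every $q\in\R$.
\end{prop}

\begin{proof}
Take a code of $x$ with a sequence $(n_j)$ of interior times. As $T(1)=0$, parts (a) and (b) of Lemma~\ref{compare} with $p=1$ show that $a_{n_j}\to\alpha$. Now use (a) with $p=q$.
\end{proof}

\begin{prop}\label{lower}
Let $q\in\R$. For $\tm_q$-almost every $\om$, the point $x=\pi(\om)$ lies in $J_r$, and $d_{\mu_p}(x)=p\alpha(q)+T(p)$ for every $p\in\R$.
\end{prop}

\begin{proof}
By SOSC, the open set $G=\{\delta>R\}$ is non-empty for some $R>0$, so $\tm_q(G)>0$. Apply Birkhoff's theorem to $f$, $\zeta$ and the indicator of $G$. For almost every $\om$ we get $a_n\to\alpha(q)$, and the successive times $n_j$ at which $\sg^{n_j}\om\in G$ satisfy $j/n_j\to\tm_q(G)$. These are interior times, and
\[
\frac{\log r_{n_j}}{j}\longrightarrow\frac{\int\zeta\,d\tm_q}{\tm_q(G)}\in(-\infty,0).
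\]
Hence Lemma~\ref{compare}(c) applies.
\end{proof}

We can now prove the theorem of Roy and Urba\'nski.

\begin{thm}\label{main}
Consider a cofinitely regular CGDMS with a finitely primitive incidence matrix, satisfying SOSC. Let $F$ be a family of weights as in Section~\ref{sec:temp}.
\begin{itemize}
\item[(a)] For $\mu_F$-almost every $x$ we have $x\in J_r$ and
\[
d_{\mu_F}(x)=\frac{\int f\,d\tm_1}{\int\zeta\,d\tm_1}.
\]
\item[(b)] The function $T:\R\to\R$ is real-analytic, $T(0)=\HD(J)$, $T'<0$ and $T''\ge0$.
\item[(c)] For every $q\in\R$ we have $\alpha(q)=-T'(q)$ and
\[
\HD\bigl(J_r(\alpha(q))\bigr)=q\alpha(q)+T(q)=\min_{p\in\R}\,\bigl(p\alpha(q)+T(p)\bigr).
\]
Thus the spectrum and the temperature form a Legendre pair.
\item[(d)] We have $\tm_1\ne\tm_0$ if and only if $f-\HD(J)\zeta$ is not cohomologous to a constant. In that case the range of $-T'$ is an open interval $(\alpha_1,\alpha_2)\subset(0,\infty)$, on which $\alpha\mapsto\HD(J_r(\alpha))$ is real-analytic. Otherwise $T'\equiv-\HD(J)$.
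\end{itemize}
\end{thm}

\begin{proof}
(a) This is Proposition~\ref{lower} with $p=q=1$.

(c) By inner regularity, the set of $\om$ in Proposition~\ref{lower} contains a countable union of compact sets of full $\tm_q$-measure. Its image $Y$ under $\pi$ is a Borel set with $\mu_q(Y)=1$. Taking $p=1$ shows that $Y\subset J_r(\alpha(q))$, and taking $p=q$ shows that $d_{\mu_q}=q\alpha(q)+T(q)$ on $Y$. By (M2), and then by Proposition~\ref{upper} and (M1),
\[
q\alpha(q)+T(q)\le\HD\bigl(J_r(\alpha(q))\bigr)\le p\alpha(q)+T(p)\qquad\text{for all }p\in\R .
\]
The choice $p=q$ gives equality. The identity $\alpha(q)=-T'(q)$ is in Theorem~\ref{temp}.

(b) Part (c) with $q=0$ gives $\HD(J)\ge T(0)$. Lemma~\ref{compare}(a) with $p=0$ and (M1) give $\HD(J)\le T(0)$. The rest is in Lemma~\ref{Texists} and Theorem~\ref{temp}.

(d) The equivalence and the last sentence follow from Theorem~\ref{temp}, since $T(0)=\HD(J)$. If $\tm_1\ne\tm_0$, that theorem gives $T''>0$ everywhere. Then $-T'$ maps $\R$ onto an open subinterval of $(0,\infty)$ and has a real-analytic inverse $\alpha\mapsto q(\alpha)$. By (c), $\HD(J_r(\alpha))=\alpha q(\alpha)+T(q(\alpha))$.
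\end{proof}

\begin{rem}
The statement in~\cite{RU} also assumes that a ratio of entropy to Lyapunov exponent exceeds $\theta$. This is not needed, except to exclude a one-letter alphabet. The value of $T'$ in the degenerate case is printed there without its minus sign. Finally, the upper bound in~\cite[Theorem~4.6]{RU} is obtained by multiplying an inequality by $q$, a step which as written requires $q\ge0$. In Proposition~\ref{upper} the sign of $q$ plays no role.
\end{rem}

\section{Multifractal analysis on the whole limit set}\label{sec:J}

Let $J(\alpha)=\{x\in J:d_{\mu_F}(x)=\alpha\}$. The hypotheses of Theorem~\ref{main} remain in force.

\subsection{Under boundary separation}

If $\bigcup_{e}\varphi_e(X_{t(e)})$ is at positive distance from $\partial X$, then $\inf\delta>0$ and $J_r=J$. This recovers~\cite[Theorem~5.1]{RU}.

\begin{cor}
Under this condition, Theorem~\ref{main} holds with $J$ and $J(\alpha)$ in place of $J_r$ and $J_r(\alpha)$.
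\end{cor}

\subsection{Without boundary separation}

The same argument gives the part $q\le0$ of the spectrum on $J$ with no further hypothesis. It also gives~\cite[Theorem~5.3]{RU}, whose assumptions imply condition~\eqref{cond} below.

\begin{thm}
The formula $\HD(J(\alpha(q)))=q\alpha(q)+T(q)$ holds for all $q\le0$. It holds for all $q\in\R$ if every $x\in J$ outside a countable set has a code $\om$ and constants $c,C>0$ such that
\begin{equation}\label{cond}
\mu_F(B(x,cr_n))\le Ce^{S_nf(\om)}\qquad\text{for infinitely many }n .
\end{equation}
\end{thm}

\begin{proof}
Put $\alpha=\alpha(q)$. The lower bound follows from Theorem~\ref{main}(c), because $J_r(\alpha)\subset J(\alpha)$. By (M1), it remains to show that $\underline d_{\mu_q}(x)\le q\alpha+T(q)$ for all but countably many $x\in J(\alpha)$.

For any code of such an $x$, Lemma~\ref{compare}(a) with $p=1$ gives $\liminf_na_n\ge\alpha$. If $q\le0$, the same statement with $p=q$ gives the required inequality. If~\eqref{cond} holds along $(n_j)$, then taking logarithms and dividing by $\log r_{n_j}$ gives $\limsup_ja_{n_j}\le\alpha$. So $a_{n_j}\to\alpha$, and Lemma~\ref{compare}(a) gives the inequality for every $q$.
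\end{proof}

\end{document}
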